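# EXISTENCE AND UNIQUENESS RESULTS FOR RELATIVISTIC THOMAS–FERMI BEAMS AND STARS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-pinched beam of electrons and ions, and a cold star of electrons and nuclei which is not assumed to be locally neutral, obey Thomas–Fermi systems of the same type, in two and in three dimensions. For two species we determine all solutions. A solution with prescribed particle numbers exists if and only if these numbers satisfy sharp inequalities, and it is then unique up to the symmetries of the equations. For stars the inequalities are a window for the total charge and a Chandrasekhar limit, and the solution is the ground state. Stars are shown to be spherical for any number of species. Uniqueness of beams fails for four species.

## 1. INTRODUCTION

In 1934 Bennett [1] explained how two counter-streaming species of charged particles can hold each other together against their thermal pressure. He found the profile that bears his name, and he wondered whether his equations have other solutions. Kiessling and Lebowitz [12] showed that there are none for the conformally invariant values of the parameters, and they found a family of radial solutions for other values. Kiessling [11] then proved that every two-species beam is round, both in Bennett's model and in its finite-temperature Thomas–Fermi version. This does not yet tell us which beams there are. For the Thomas–Fermi model even existence was left open in [11]. To our knowledge, it has not been known in either model whether a beam is in general determined by the numbers of its particles.

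As observed in [11], equations of the same form describe a gravitating plasma. In three dimensions and at zero temperature this is the model of a white dwarf. If the star is assumed to be locally neutral, the theory is complete: Lieb and Yau [14] proved that there is a unique spherical ground state for each mass below the Chandrasekhar limit. If the Coulomb field is retained, the interaction is indefinite, and neither rearrangement nor ordinary convexity applies; see the discussion of Thirring's remarks in [11]. Hund and Kiessling [9, 10] found the bounds on the charge of a spherical two-species star. Hund [8] proved existence and uniqueness of minimizers in the non-relativistic model. He extended the existence part to the relativistic model, and pointed out that his uniqueness proof does not carry over.

Here we classify the two-species solutions completely, for beams and for stars. In particular, the results of Lieb and Yau on the semi-classical star remain true without local neutrality. We also prove that stars with any number of species are spherical, and we give existence criteria for any number of species. The restriction to two species in the uniqueness theorem for beams is not an artifact of the method: we construct two different four-species beams with the same particle numbers.

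The uniqueness proofs label the shells of each species by the number of particles of that species which they enclose, and take the Newton kernel at the shell's radius as the unknown. The self-interaction of a species is then linear, so that its repulsive sign does no harm, and the attraction between the species is convex. Such transport arguments go back to McCann [16]. For one attractive species they were used by Calvez and Carrillo [4] and by Calvez, Carrillo and Hoffmann [5]. For Liouville systems with non-negative coefficients, the admissible masses were found by Chipot, Shafrir and Wolansky [6], and uniqueness was proved by Lin and Zhang [15]. Our conditions on the polynomial $\Lambda$ below are of the type used in [6, 18]. These results do not cover the negative coefficients of a plasma. The symmetry proof for stars uses moving planes for cooperative systems [3, 19], with the maximum principle for sets of small measure [2].

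We do not decide uniqueness for beams with one negative and several positive species, nor for stars with more than two species. All beams are taken to be invariant along their axis.

Section 2 introduces the equations, Section 3 states the theorems, and Section 4 contains the proofs.

## 2. THE EQUATIONS

We use units with $\hbar=c=1$. There are finitely many species $s$ of spin $1/2$ fermions, with charges $q_s\ne0$ and masses $m_s>0$. By *two species* we mean $s=\mp$ with $q_-<0<q_+$. Both models have the form

$$-\Delta U_s=4\pi\sum_t\gamma_{st}\rho_t,\qquad \rho_s=G_s(U_s),\qquad \int_{\mathbb R^d}\rho_s\,dx=N_s .\tag{1}$$

The numbers $N_s>0$ are given. The chemical potentials are unknown and are included in the $U_s$. We write $(\gamma N)_s=\sum_t\gamma_{st}N_t$ and $\langle M,N\rangle=\sum_{s,t}\gamma_{st}M_sN_t$. The pressure $g_s$ is the primitive of $G_s$ which vanishes at $-\infty$. For two species both models satisfy

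$$\gamma_{--}<0,\qquad\gamma_{++}<0,\qquad\gamma_{+-}>0 .\tag{2}$$

### 2.1 Beams

Here $d=2$. Species $s$ drifts along the axis with speed $\nu_s\in(-1,1)$ and has lab frame temperature $T_s>0$. For two species we assume $\nu_+\neq\nu_-$. In terms of the electric potential $\phi$ and the flux function $\psi$,

$$U_s=\mu_s-q_s(\phi-\nu_s\psi),\qquad \gamma_{st}=-q_sq_t(1-\nu_s\nu_t).$$

Let $\varepsilon_s(p)=\sqrt{m_s^2+|p|^2}-\nu_sp_3$. The Thomas–Fermi and the Bennett model are defined by

$$G^{\rm TF}_s(U)=\frac1{4\pi^3}\int_{\mathbb R^3}\frac{dp}{1+e^{(\varepsilon_s(p)-U)/T_s}},\qquad G^{\rm B}_s(U)=\frac1{4\pi^3}\int_{\mathbb R^3}e^{(U-\varepsilon_s(p))/T_s}dp=A_se^{U/T_s}.$$

A *beam* is a $C^2$ solution of (1) such that

$$U_s(x)/\ln(1/|x|)\to2(\gamma N)_s\qquad\text{uniformly as }|x|\to\infty .\tag{3}$$

We shall use the theorem of Kiessling [11, Theorem 3.2], which is proved there from the asymptotic condition in the form (3): *every two-species beam is radially symmetric about some point.*

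With the current $I=\sum q_s\nu_sN_s$ and the charge $Q=\sum q_sN_s$ we have $(\gamma N)_s=q_s(\nu_sI-Q)$ and $\langle N,N\rangle=I^2-Q^2$. We set

$$\Lambda(M)=\sum_sT_sM_s-\tfrac12\langle M,M\rangle,\qquad \omega_s=(\gamma N)_s-T_s,\qquad \mathcal B=\prod_s[0,N_s].$$

### 2.2 Stars

Here $d=3$. Let $G_{\rm N}$ be Newton's constant and $\hat m_s=\sqrt{G_{\rm N}}\,m_s$. We assume $\hat m_s<|q_s|$, and set

$$\gamma_{st}=\hat m_s\hat m_t-q_sq_t,\qquad G_s(U)=\frac1{3\pi^2}(U^2+2m_sU)^{3/2}\ \text{ for }U>0,$$

with $G_s(U)=0$ for $U\le0$. A *star* is a solution of (1) with bounded densities and

$$U_s=\mu_s+\sum_t\gamma_{st}\,|x|^{-1}*\rho_t$$

for some constants $\mu_s$. The $U_s$ are then $C^2$ and tend to $\mu_s$ at infinity, so that $\mu_s\le0$.

With the Fermi momentum $k_s=(3\pi^2\rho_s)^{1/3}$, the energy is

$$E[\rho]=\sum_s\int\rho_s\,e_s(k_s)\,dx-D[\rho],\qquad D[\rho]=\frac12\sum_{s,t}\gamma_{st}\iint\frac{\rho_s(x)\rho_t(y)}{|x-y|}\,dx\,dy,$$

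where

$$e_s(k)=3\int_0^1\Big(\sqrt{m_s^2+k^2y^2}-m_s\Big)y^2\,dy .$$

The function $e_s$ is strictly convex, $e_s'<3/4$, and the pressure is $g_s=\rho_sk_se_s'(k_s)/3$. A *ground state* is a minimizer of $E$ among all non-negative $\rho_s\in L^1\cap L^{4/3}$ with $\int\rho_s=N_s$. No symmetry is imposed in this definition.

Let $K=\frac34(3\pi^2)^{1/3}$ and

$$\kappa(N)=\sup\Big\{\frac{D[\rho]}{K\sum_s\int\rho_s^{4/3}}\ :\ \rho\ne0\text{ radial},\ \rho_s\ge0,\ \int\rho_s\le N_s\Big\}.$$

This number is finite by the Hardy–Littlewood–Sobolev inequality. It is non-decreasing in each $N_s$ and homogeneous of degree $2/3$.

## 3. MAIN RESULTS

**Theorem 3.1** (Classification of two-species beams). *A Thomas–Fermi beam with particle numbers $N_\mp$ exists if and only if*

$$q_s(\nu_sI-Q)\ge T_s\quad(s=\mp)\qquad\text{and}\qquad I^2-Q^2>2\sum_sN_sT_s .\tag{4}$$

*It is unique up to translations. A Bennett beam exists if and only if (4) holds with "$>$" replaced by "$=$". It is unique up to translations and the dilations $U_s(x)\mapsto U_s(\lambda x)+2T_s\ln\lambda$.*

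**Theorem 3.2** (Classification of two-species stars). *A star with particle numbers $N_\mp$ exists if and only if*

$$\frac{q_+^2-G_{\rm N}m_+^2}{|q_+q_-|+G_{\rm N}m_+m_-}\le\frac{N_-}{N_+}\le\frac{|q_+q_-|+G_{\rm N}m_+m_-}{q_-^2-G_{\rm N}m_-^2}\qquad\text{and}\qquad\kappa(N)<1 .\tag{5}$$

*It is unique up to translations, its densities are spherically symmetric and non-increasing, and it is the ground state.*

The first condition in (5) says that $(\gamma N)_s\ge0$ for both $s$. The second can be made almost explicit. Let $C_*\approx1.092$ be the sharp constant [13] in

$$\frac12\iint\frac{\varphi(x)\varphi(y)}{|x-y|}\,dx\,dy\le C_*\Big(\int\varphi\Big)^{2/3}\int\varphi^{4/3},\qquad\varphi\ge0 .$$

**Corollary 3.3** (The limiting mass). *For two species, the equations $(\gamma N)_s=(K/C_*)N_s^{1/3}$, $s=\mp$, have a unique positive solution $N^c$, and*

$$\min_s N_s/N^c_s\le\kappa(N)^{3/2}\le\max_s N_s/N^c_s .$$

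For electrons and protons the window in (5) has relative width less than $10^{-36}$. The corollary determines the limiting mass to this relative accuracy.

The remaining two theorems allow any number of species.

**Theorem 3.4** (Stars with many species).

*(a) Every star is spherically symmetric about some point.*

*(b) If $(\gamma N)_s\ge0$ for all $s$ and $\kappa(N)<1$, then a ground state exists, and every ground state is a star.*

**Theorem 3.5** (Beams with many species).

*(a) A radial beam exists if there is a $c>0$ such that, for all $M\in\mathcal B$,*

$$\begin{aligned}&\Lambda(M)\ge\Lambda(N)+c|N-M|^2&&\text{(Thomas–Fermi)},\\ &\Lambda(M)\ge c|M||N-M|^2\ \text{ and }\ \Lambda(N)=0&&\text{(Bennett)}.\end{aligned}\tag{6}$$

*(b) There are parameters for four species for which two different radial Thomas–Fermi beams, centered at the origin, have the same particle numbers. Both minimize the free energy among radial densities.*

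## 4. PROOFS

### 4.1 Radial beams

Regard $\theta_s=g_s/G_s$ as a function of the density, and put

$$\eta_s(\rho)=\int_0^\rho\big[G_s^{-1}(y)-T_s\ln(y/A_s)\big]\,dy .$$

In the Bennett model $\theta_s=T_s$ and $\eta_s=0$.

**Lemma 4.1.** *In the Thomas–Fermi model $\theta_s$ is strictly increasing, $\theta_s>T_s$, and $\theta_s-T_s=O(\rho)$ as $\rho\to0$. The function $\eta_s$ is convex and non-negative, and $\eta_s(\rho)\ge c\rho^{4/3}-C\rho$.*

*Proof.* We have

$$g_s(U)=\frac{T_s}{4\pi^3}\int\ln\big(1+e^{(U-\varepsilon_s(p))/T_s}\big)\,dp .$$

The bounds on $\theta_s$ follow from $0<\ln(1+y)-y/(1+y)\le y^2$.

The function $\ln(1+e^x)$ is increasing and log-concave, and $\varepsilon_s$ is convex. So the integrand is log-concave in $(U,p)$. By Prékopa's theorem [17], that marginals of log-concave functions are log-concave, $g_s/g_s'$ is non-decreasing. It is real analytic and not constant, hence strictly increasing.

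The claims about $\eta_s$ follow from $G_s\le A_se^{U/T_s}$, $G_s'\le G_s/T_s$ and $G_s(U)\le C(1+\max(U,0)^3)$. Q.E.D.

For radial densities put

$$\ell=\ln(\pi|x|^2),\qquad n_s=e^\ell\rho_s,\qquad M_s(\ell)=\int_{-\infty}^\ell n_s\,d\ell' .$$

A radial beam satisfies $dU_s/d\ell=-(\gamma M)_s$. Hence $w_s=e^\ell g_s(U_s)=\theta_sn_s$ satisfies

$$dw_s/d\ell=\big(\theta_s-(\gamma M)_s\big)n_s .\tag{7}$$

**Lemma 4.2.** *A radial beam has $\omega_s\ge0$ for all $s$, and $\omega_s>0$ for at least one $s$. Moreover $\Lambda(N)<0$ in the Thomas–Fermi model and $\Lambda(N)=0$ in the Bennett model.*

*Proof.* If $\omega_s<0$, then $n_s\to\infty$ by (3), which is impossible. So $U_s\to-\infty$, and $\theta_s$ is bounded. Then $w_s$ and its derivative are integrable, and $w_s\to0$ as $\ell\to\pm\infty$. Summing and integrating (7) gives the virial identity

$$\Lambda(N)=-\sum_s\int(\theta_s-T_s)n_s\,d\ell .$$

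This gives the sign of $\Lambda(N)$. Finally, $\sum N_s\omega_s=\sum N_sT_s-2\Lambda(N)>0$. Q.E.D.

Together with Kiessling's theorem, this proves that the conditions in Theorem 3.1 are necessary.

### 4.2 Uniqueness of two-species beams

Consider two beams with the same particle numbers, both centered at the origin. Quantities belonging to the second carry a tilde. For $0<\xi<N_s$ let $\ell_s(\xi)$ be the inverse function of $M_s$. From now on we regard $\rho_s,\theta_s,w_s$ as functions of $\xi$. If $t$ denotes the other species, (7) becomes

$$\ell_s'=\frac{\theta_s}{w_s},\qquad w_s'=\theta_s-F_s,\qquad F_s(\xi)=\gamma_{ss}\xi+\gamma_{+-}M_t(\ell_s(\xi)).\tag{8}$$

Put $h_s=\tilde\ell_s-\ell_s$.

**Lemma 4.3.** *The function $h_s$ is integrable, and $w_sh_s$ and $\tilde w_sh_s$ tend to zero at both ends of $(0,N_s)$.*

*Proof.* As $\xi\to0$ we have $\ell_s=\ln\xi+O(1)$ and $w_s=O(\xi)$. Near the other end put $y=N_s-\xi$. Then $w_s=O(y)$ by (8).

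If $\omega_s>0$, then $n_s$ decays exponentially in $\ell$. So $\ell_s$ and $\tilde\ell_s$ are $O(\ln(1/y))$, which suffices.

If $\omega_s=0$, then $\omega_t>0$, and (8) gives

$$w_s=\tfrac12|\gamma_{ss}|y^2-\int_\xi^{N_s}R,\qquad R=\gamma_{+-}\big(N_t-M_t(\ell_s)\big)+\theta_s-T_s .$$

By (3) and Lemma 4.1, $0\le R\le Ce^{-c\ell_s}$ near the endpoint. Since $R\ge0$, we have $\ell_s'\ge c/y^2$, so $\ell_s\ge c/y-C$ and $R=O(y^3)$. Therefore

$$\ell_s'=\frac{2T_s}{|\gamma_{ss}|y^2}+O(1).$$

The same formula holds for $\tilde\ell_s'$, so $h_s$ is bounded. Q.E.D.

**Proposition 4.4.** *The functions $h_+$ and $h_-$ are equal to the same constant, which is zero in the Thomas–Fermi model.*

*Proof.* We compute $J=\sum_s\int(F_s-\tilde F_s)h_s\,d\xi$ in two ways.

First, the terms with $\gamma_{ss}$ cancel. With $X(\xi,\xi')=\ell_+(\xi)-\ell_-(\xi')$, Fubini's theorem gives

$$J=\gamma_{+-}\iint\big(1_{\{X>0\}}-1_{\{\tilde X>0\}}\big)(\tilde X-X)\,d\xi\,d\xi'\le0 .\tag{9}$$

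Second, let $\sigma_s=\tilde\ell_s'/\ell_s'$. Since $\rho_s=e^{-\ell_s}/\ell_s'$, we have $\ln(\rho_s/\tilde\rho_s)=h_s+\ln\sigma_s$. By (8),

$$F_sh_s+(w_sh_s)'=\theta_s(h_s+\sigma_s-1)=\theta_s\ln(\rho_s/\tilde\rho_s)+\theta_s(\sigma_s-1-\ln\sigma_s).$$

Add the same identity with the beams interchanged, and integrate. The boundary terms vanish by Lemma 4.3, and we obtain

$$J=\sum_s\int\Big[(\theta_s-\tilde\theta_s)\ln\frac{\rho_s}{\tilde\rho_s}+\theta_s(\sigma_s-1-\ln\sigma_s)+\tilde\theta_s(\sigma_s^{-1}-1+\ln\sigma_s)\Big]d\xi .$$

All three terms are non-negative, the first by Lemma 4.1. By (9) they vanish. Thus $\sigma_s=1$, each $h_s$ is constant, and $\tilde\rho_s=e^{-h_s}\rho_s$.

The continuous function $X$ takes all real values, so equality in (9) forces $h_+=h_-$. In the Thomas–Fermi model the strict monotonicity of $\theta_s$ forces $h_s=0$. Q.E.D.

This proves the uniqueness statements of Theorem 3.1.

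### 4.3 Existence of beams

*Proof of Theorem 3.5(a).* Up to a constant, the free energy of radial densities is

$$\mathcal F=\int_{\mathbb R}\Big\{\sum_sT_sn_s\ln n_s+\Lambda(M)-\Lambda(N)1_{\{\ell>0\}}\Big\}d\ell+H,\qquad H=\sum_s\int\eta_s(\rho_s)\,dx .$$

We minimize it over all $n_s\ge0$ with $\int n_s=N_s$.

To control the entropy, take a small $\delta>0$ and put

$$\varphi_s=\delta M_s(N_s-M_s)^2,\qquad j_s=n_s\ln n_s+\varphi_s-n_s\ln(e\varphi_s)\ge0 .$$

The substitution $\xi=M_s(\ell)$ shows that $\int n_s\ln(e\varphi_s)\,d\ell$ converges absolutely and does not depend on $n_s$. Hence

$$\mathcal F=C_\delta+\sum_sT_s\int j_s\,d\ell+H+\int W\,d\ell,\qquad W=\Lambda(M)-\Lambda(N)1_{\{\ell>0\}}-\sum_sT_s\varphi_s .\tag{10}$$

The bounds below show that (10) defines $\mathcal F$ with values in $(-\infty,\infty]$. It is finite for bounded, compactly supported $n_s$.

In the Bennett case (6) gives $W\ge\frac c2|M||N-M|^2$. Here $\mathcal F$ is invariant under shifts of $\ell$, and we normalize by $\sum M_s(0)=\frac12\sum N_s$.

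In the Thomas–Fermi case $W\ge\frac c2|N-M|^2$ for $\ell>0$, and $W\ge-C|M|$ for $\ell<0$. Lemma 4.1 and Hölder's inequality give

$$M_s(\ell)\le C(1+H)^{3/4}e^{\ell/4}.\tag{11}$$

In both cases it follows that $\mathcal F$ is bounded below. Along a minimizing sequence the quantities

$$H,\qquad\int j_s\,d\ell,\qquad\int_{-\infty}^0|M|\,d\ell,\qquad\int_0^\infty|N-M|^2\,d\ell$$

are bounded. Since the $M_s$ are monotone, the $n_s$ are tight. The bound on $\int j_s$ bounds $n_s\ln n_s$ in $L^1_{\rm loc}$. So a subsequence converges weakly in $L^1$, and the $M_s$ converge uniformly.

On bounded intervals the contributions of $j_s$ and $\eta_s$ are lower semicontinuous, by the convexity of $n\ln n$ and $\eta_s$. Both contributions are non-negative. Fatou's lemma applies to $W$, using (11) in the Thomas–Fermi case. Hence the limit is a minimizer.

The minimizer is positive almost everywhere, because $n\ln n$ has slope $-\infty$ at zero. Compactly supported variations of mean zero give

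$$T_s\ln\rho_s+\eta_s'(\rho_s)+\int_0^\ell(\gamma M)_s\,d\ell'=\text{const}.$$

That is, $\rho_s=G_s(U_s)$ with $dU_s/d\ell=-(\gamma M)_s$, and (3) follows. Near the origin $U_s=o(|\ell|)$, so $\rho_s\in L^p_{\rm loc}$ for every finite $p$. Consequently $U_s$ is bounded there and solves (1) classically. Q.E.D.

*End of the proof of Theorem 3.1.* Assume $\omega_\mp\ge0$, and $\Lambda(N)<0$ or $\Lambda(N)=0$ according to the model. We verify (6).

Since $\langle N,N\rangle>0$, the function $\Lambda$ is strictly concave on lines parallel to $N$. Such a line enters $\mathcal B$ through an edge $M_t=0$. There, by (2),

$$\Lambda=T_sM_s+\tfrac12|\gamma_{ss}|M_s^2 .$$

It leaves through an edge $M_t=N_t$. With $z=N-M$ we have

$$\Lambda(M)-\Lambda(N)=\sum_s\big(\omega_sz_s+\tfrac12|\gamma_{ss}|z_s^2\big)-\gamma_{+-}z_+z_- ,\tag{12}$$

which is positive on that edge unless $z=0$.

Therefore $\Lambda(M)>\Lambda(N)$ on $\mathcal B$, except at $M=N$ and, in the Bennett case, at $M=0$. Near $0$ we have $\Lambda\ge c|M|$. Near $N$ the expression (12) is at least $c|z|^2$, because one $\omega_s$ is positive. Compactness gives (6). Q.E.D.

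### 4.4 Two beams with the same particle numbers

We prove Theorem 3.5(b). Three heavy species will form a dense core, from which the light species is excluded by its degeneracy pressure. The core can be composed in two competing ways. Take

$$q=(1,1,-1,-1),\quad\nu=\epsilon(1,3,-1,-1),\quad T=\epsilon^2(\tfrac12,\tau,\tfrac12,\tfrac12),\quad N=(1,1,1,1),$$

with $\tau\in[6,7]$, $m_1=m_2=m_3=e^{2L/3}$ and $m_4=1$.

*Step 1: the choice of $\epsilon$.* We have $\Lambda=\epsilon^2\Lambda_0+\frac12(M_1+M_2-M_3-M_4)^2$, where

$$\Lambda_0=\tfrac12(M_1+M_3+M_4)+\tau M_2-\tfrac12(M_1+3M_2+M_3+M_4)^2 .$$

As $\epsilon\to0$, near-minimizers of $\epsilon^{-2}\Lambda$ approach the minimizers of $\Lambda_0$ on the neutral set $M_1+M_2=M_3+M_4$. On that set

$$\Lambda_0=M_1+(\tau+\tfrac12)M_2-2(M_1+2M_2)^2 .$$

This function is concave. At $(M_1,M_2)=(0,0),(1,0),(0,1),(1,1)$ its values are $0$, $-1$, $\tau-\frac{15}2$, $\tau-\frac{33}2$.

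So on the neutral part of $\mathcal B$ the only minimizer is $N$. Moreover, all partial derivatives of $\Lambda_0$ are negative at $N$. Hence (6) holds for small $\epsilon$, uniformly in $\tau$.

On the face $M_4=0$ the neutral set is the triangle $M_1+M_2\le1$. There $\Lambda_0$ is strictly concave along the edges, so its minimum is attained only at $P_1=(1,0,1,0)$ or $P_2=(0,1,1,0)$. Let $O_j$ be the closed cube of half-width $1/10$ about $P_j$, and let $\Lambda_*$ be the minimum of $\Lambda$ on this face. We fix $\epsilon$ so small that, on the face, $\Lambda-\Lambda_*$ is bounded below by a positive constant:

- outside $O_1\cup O_2$, for all $\tau$;
- outside $O_2$, if $\tau=6$;
- outside $O_1$, if $\tau=7$.

*Step 2: large $L$.* Substitute $p=p_s+\sqrt{m_s}\,p'$, where $p_s$ is the minimum point of $\varepsilon_s$. Then $\varepsilon_s-\min\varepsilon_s$ lies between $c\min(|p'|,|p'|^2)$ and $C|p'|^2$, uniformly in $m_s\ge1$. The Jacobian is $e^L$ for $s\le3$. As in Lemma 4.1 we obtain, for these $s$,

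$$\eta_s(\rho)\ge ce^{-L/3}\rho^{4/3}-C\rho,\qquad\text{and}\qquad\eta_s(\rho)\le C\rho\ \text{ if }\rho\le e^L .$$

From here on the constants do not depend on $L$ or $\tau$. Thus (11) holds for $s=4$, and it holds with $\ell+L$ in place of $\ell$ for all $s$.

Take a point of the face where $\Lambda=\Lambda_*$. Spread these particles uniformly over $-L<\ell<-L+1$, and the remaining ones over $0<\ell<1$. This shows that $\min\mathcal F\le L\Lambda_*+C$.

Now take a minimizer, and let $\hat M=(M_1,M_2,M_3,0)$. In (10) we use

- $W\ge-C|M|$ for $\ell<-L$;
- $W\ge\Lambda(\hat M)-CM_4-C\delta$ for $-L<\ell<0$;
- $W\ge0$ for $\ell>0$.

Together with the two versions of (11), this gives

$$H+\int_{-L}^0\big(\Lambda(\hat M)-\Lambda_*\big)\,d\ell\le C\delta L+C'_\delta+C(1+H)^{3/4}.$$

Choose $\delta$ small and then $L$ large. By Step 1, $\hat M(\ell)\in O_1\cup O_2$ for all $\ell\in(-L,0)$ outside a set of measure less than $L/4$.

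A componentwise non-decreasing curve cannot meet both cubes. So it lies in the same cube at some $\ell<-L/2$ and at some $\ell>-L/2$. Then $\hat M(-L/2)$ lies in that cube too. Call the minimizer of type $j$ if the cube is $O_j$. Every minimizer has type 2 if $\tau=6$, and type 1 if $\tau=7$.

*Step 3: coexistence.* Keep $L$ fixed. The bounds of Section 4.3 are uniform in $\tau$. The semicontinuity argument is unaffected if $\tau$ converges along the sequence, since $\eta_2'$ depends continuously on $\tau$, locally uniformly in $\rho$. Also, the value of $\mathcal F$ at a fixed minimizer is continuous in $\tau$, because its densities are bounded and its $n_s$ decay exponentially.

Thus limits of minimizers are minimizers. For $j=1,2$, the set of $\tau$ which admit a minimizer of type $j$ is therefore closed. These two sets are non-empty and cover $[6,7]$, so they intersect. At a common point there are two different minimizers, and both are beams. Q.E.D.

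### 4.5 Symmetry of stars

Let $\Phi=\sum_s\hat m_s|x|^{-1}*\rho_s$ and $\phi=\sum_sq_s|x|^{-1}*\rho_s$, so that $U_s=\mu_s+\hat m_s\Phi-q_s\phi$. Choose $\vartheta<1$ with $\hat m_s\le\vartheta|q_s|$ for all $s$.

**Lemma 4.5.** *For every star:*

*(i) $|\phi|\le\vartheta\Phi$, and $|\sum q_sN_s|\le\vartheta\sum\hat m_sN_s$;*

*(ii) if $\mu_s=0$, then $(\gamma N)_s\le0$;*

*(iii) all species with unbounded support have the same ratio $q_s/m_s$.*

*Proof.* (i) On the open set $\{\phi>\vartheta\Phi\}$ every positive species has $U_s<0$ and is absent. So $\vartheta\Phi-\phi$ is superharmonic there. It vanishes on the boundary and at infinity, hence the set is empty. The same argument applies to $-\phi$. The second claim follows by taking spherical means as $|x|\to\infty$.

(ii) Otherwise the spherical mean of $U_s$ exceeds $c/|x|$ for large $|x|$. By Jensen's inequality that of $\rho_s$ exceeds $c|x|^{-3/2}$, which is not integrable.

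(iii) Species with $\mu_s<0$ have compact support. By (ii), those with $\mu_s=0$ all have the sign of the total charge, say positive. Among them let $t$ maximize $\hat m_t/q_t$.

Outside a large ball only these species are present, and they repel each other. So $\Delta U_t\ge c\max(U_t,0)^{3/2}$ there. Comparison with the supersolution $C|x|^{-4}$ gives $U_t\le C|x|^{-4}$. If $\mu_s=0$ and $\hat m_s/q_s<\hat m_t/q_t$, then

$$U_s/q_s\le U_t/q_t-c\Phi<0$$

for large $|x|$, because $\Phi\ge c/|x|$. Q.E.D.

Now put

$$u=\Phi+\phi,\qquad v=\Phi-\phi,\qquad a_s=\hat m_s+q_s,\qquad b_s=\hat m_s-q_s .$$

Then $u,v>0$, $a_sb_s<0$, and

$$-\Delta u=4\pi\sum_sa_s\rho_s,\qquad-\Delta v=4\pi\sum_sb_s\rho_s,\qquad\rho_s=G_s\big(\mu_s+\tfrac12(b_su+a_sv)\big).\tag{13}$$

This system is cooperative: the first right-hand side is non-decreasing in $v$, and the second is non-decreasing in $u$.

*Proof of Theorem 3.4(a).* Fix a direction, say that of $x_1$. On $H_\lambda=\{x_1>\lambda\}$ let $\bar u(x)=u(x)-u(x^\lambda)$, where $x^\lambda$ is the reflection of $x$ in $\partial H_\lambda$. Define $\bar v$ in the same way. Then

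$$-\Delta\bar u=\sum_sc_s(a_sb_s\bar u+a_s^2\bar v),\qquad-\Delta\bar v=\sum_sc_s(b_s^2\bar u+a_sb_s\bar v).\tag{14}$$

Here $c_s$ is $2\pi$ times a difference quotient of $G_s$. It satisfies $0\le c_s\le C$, and it vanishes unless $x$ or $x^\lambda$ lies in the support of $\rho_s$.

Let $t$ be a species with unbounded support, or any species if there is none. Let $B$ be a ball containing all the bounded supports. Put

$$Z=|b_t|\max(\bar u,0)+|a_t|\max(\bar v,0),$$

and apply Kato's inequality to (14). A species with the same ratio $q/m$ as $t$ contributes to $-\Delta Z$ at most a non-negative multiple of

$$\big(|a_t|\max(\bar v,0)-|b_t|\max(\bar u,0)\big)+\big(|b_t|\max(\bar u,0)-|a_t|\max(\bar v,0)\big)=0 .$$

By Lemma 4.5(iii), all other species are supported in $B$. Therefore

$$-\Delta Z\le C\,1_{\Omega_\lambda}Z,\qquad\Omega_\lambda=\{x\in H_\lambda:\ Z(x)>0,\ \ x\in B\text{ or }x^\lambda\in B\}.$$

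Since $Z$ vanishes on $\partial H_\lambda$ and at infinity, $Z\le C|x|^{-1}*(1_{\Omega_\lambda}Z)$. Thus $\|Z\|_\infty\le C|\Omega_\lambda|^{2/3}\|Z\|_\infty$, and $Z=0$ whenever $|\Omega_\lambda|$ is small.

For large $\lambda$ the set $\Omega_\lambda$ is empty, because $u$ and $v$ are positive and tend to zero. Let $\lambda_0$ be the infimum of all $\lambda$ beyond which $Z=0$. It is finite for the same reason.

At $\lambda_0$ we have $\bar u,\bar v\le0$. By (14) and the strong maximum principle, each of them is either negative or identically zero. If both were negative, then $|\Omega_\lambda|\to0$ as $\lambda\to\lambda_0$, contradicting the definition of $\lambda_0$. Suppose, then, that $\bar u\equiv0$. By (14), $c_s\bar v\equiv0$ for every $s$, so all densities are symmetric about $\partial H_{\lambda_0}$. The case $\bar v\equiv0$ is the same.

Every such plane contains the center of mass. Hence the star is spherical about this point. The argument also shows that $u$ and $v$ are non-increasing in the radius. Q.E.D.

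### 4.6 Existence of ground states

For radial densities let $M_s(r)=\int_{|x|<r}\rho_s$. By Newton's theorem,

$$D[\rho]=\frac12\int_0^\infty\langle M(r),M(r)\rangle\,\frac{dr}{r^2}.\tag{15}$$

*Proof of Theorem 3.4(b). Step 1: a radial minimizer.* Let $E_{\rm rad}$ be the infimum of $E$ over radial densities with $\int\rho_s\le N_s$. For these,

$$E[\rho]\ge(1-\kappa(N))K\sum_s\int\rho_s^{4/3}-\sum_sm_sN_s .$$

So a minimizing sequence has a weak limit in $L^{4/3}$. The kinetic energy is convex in $\rho$, hence lower semicontinuous. Since $M_s(r)\le\min(N_s,Cr^{3/4})$, dominated convergence applies to (15). Thus $E_{\rm rad}$ is attained, at some $\rho$ with particle numbers $N'\le N$.

The Euler–Lagrange equations are $\rho_s=G_s(U_s)$, with $\mu_s\le0$, and with $\mu_s=0$ if $N_s'<N_s$. The potentials belong to $L^{12}$, so $\rho_s\in L^\infty+L^4$. Hence the potentials and the densities are bounded.

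*Step 2: no particles are lost.* Write $\hat m(N)=\sum\hat m_sN_s$ and $q(N)=\sum q_sN_s$. The hypothesis $(\gamma N)_s\ge0$, applied to a species with $q_s\,q(N)\ge0$, gives $|q(N)|<\hat m(N)$. So $\langle N,N\rangle>0$. Widely spread densities $\rho_s=N_s\varphi$ then have negative energy, and therefore $N'\ne0$.

Parts (i) and (ii) of Lemma 4.5 remain valid if some species are absent. In particular $|q(N')|<\hat m(N')$. For $z=N-N'\ge0$, part (ii) gives

$$\langle z,N'\rangle\le0\le\langle z,N\rangle .$$

Hence $\langle z,z\rangle\ge0$, that is, $|q(z)|\le\hat m(z)$. If $z\neq0$, it follows that $\langle z,N'\rangle=\hat m(z)\hat m(N')-q(z)q(N')>0$, a contradiction. So $N'=N$.

*Step 3: non-radial competitors.* We use Troy's theorem [19]. It states that positive $C^2(\bar B_R)$ solutions of a system $-\Delta u_i=f_i(u)$ with zero boundary values are radial, provided $f\in C^1$ and $\partial_jf_i\ge0$ for $j\ne i$.

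Define $E_{\epsilon,R}$ on $B_R$ by adding $\epsilon\sum\int\rho_s^2$ to $E$ and replacing $|x-y|^{-1}$ by $4\pi$ times the Dirichlet Green function. This functional is coercive on $L^2$ under the constraints $\int\rho_s\le N_s$, and its interaction term is weakly continuous. So it has a minimizer $\sigma$.

The potentials of $\sigma$ solve a system of the form (13), with $\mu_s\le0$ and with non-decreasing $C^1$ functions $G_s$ that vanish for $U\le0$. If $\sigma\ne0$, the proof of Lemma 4.5(i) gives $u,v>0$ in $B_R$. By Troy's theorem $\sigma$ is radial.

For radial densities with particle numbers $N''$, the change of kernel alters $D$ by $-\langle N'',N''\rangle/(2R)$. Hence $\min E_{\epsilon,R}\ge E_{\rm rad}-C/R$. Apply this to any bounded, compactly supported $\rho$ with $\int\rho_s\le N_s$, and let $R\to\infty$ and $\epsilon\to0$. We obtain $E[\rho]\ge E_{\rm rad}$, and by approximation this holds for all admissible $\rho$.

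So the radial minimizer is a ground state. Every ground state satisfies the Euler–Lagrange equations of Step 1, is bounded as shown there, and is thus a star. Q.E.D.

### 4.7 Concluding the classification of two-species stars

Consider a two-species star centered at the origin. Put $F_s=(\gamma M)_s$, so that $dU_s/dr=-F_s/r^2$.

**Lemma 4.6.** *$F_s(r)\ge0$ for all $r$ and both $s$.*

*Proof.* We have $\langle M,M\rangle=r^4u'v'\ge0$ by Section 4.5. Suppose that $F_s<0$ on a maximal interval $(r_1,r_2)$, so that $F_s(r_1)=0$.

On this interval the other species $t$ has $F_t\ge0$. This follows from $M_sF_s+M_tF_t\ge0$ if $M_t>0$, and from (2) if $M_t=0$. So $\rho_s$ is non-decreasing there, and $\rho_t$ is non-increasing. By (2),

$$\frac{1}{4\pi r^2}\frac{dF_s}{dr}=\gamma_{ss}\rho_s+\gamma_{+-}\rho_t$$

is non-increasing. It is negative somewhere in the interval, and then stays below a negative constant. Hence $r_2=\infty$ and $\rho_s$ is bounded away from zero at infinity. This contradicts $N_s<\infty$. Q.E.D.

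Thus the densities are non-increasing. Letting $r\to\infty$ shows that the first condition in (5) is necessary.

Call $\tilde\rho$ *regular* if each $\tilde\rho_s$ is radial, bounded and continuous, has integral $N_s$, and is positive exactly on a ball or on all of $\mathbb R^3$. Stars are regular. Let $\tilde r_s(\xi)$ be the radius enclosing $\xi$ particles of species $s$. We regard $\tilde\rho_s$ and $\tilde k_s$ as functions of $\xi$, and do the same with $r_s,\rho_s,k_s,g_s,F_s$ for the star.

**Proposition 4.7.** *If $\rho$ is a star and $\tilde\rho$ is regular, then*

$$D[\tilde\rho]\le\sum_s\int_0^{N_s}e_s'(k_s)\,\tilde k_s\,d\xi ,\tag{16}$$

*with equality for $\tilde\rho=\rho$.*

*Proof.* By Newton's theorem,

$$D[\tilde\rho]=\sum_s\gamma_{ss}\int\frac{\xi\,d\xi}{\tilde r_s(\xi)}+\gamma_{+-}\iint\frac{d\xi\,d\xi'}{\max(\tilde r_+(\xi),\tilde r_-(\xi'))}.$$

Bound the last integrand by $1/\tilde r_+(\xi)$ where $r_+(\xi)>r_-(\xi')$, and by $1/\tilde r_-(\xi')$ elsewhere. Since $\gamma_{+-}>0$, this gives

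$$D[\tilde\rho]\le\sum_s\int\frac{F_s}{\tilde r_s}\,d\xi .$$

The star satisfies $dg_s/d\xi=-F_s/(4\pi r_s^4)$. We integrate by parts. The boundary term $g_sr_s^4/\tilde r_s$ is $O(\xi)$ as $\xi\to0$. It also vanishes at the other end: either $\rho_s\to0$ at a finite radius, or $g_s\le C\rho_s^{5/3}\le Cr_s^{-5}$ by monotonicity. With $y=r_s/\tilde r_s$ we obtain

$$\int\frac{F_s}{\tilde r_s}\,d\xi=\int g_s\Big(\frac{4y}{\rho_s}-\frac{y^4}{\tilde\rho_s}\Big)d\xi\le\int3g_s\,\rho_s^{-4/3}\tilde\rho_s^{1/3}\,d\xi=\int e_s'(k_s)\tilde k_s\,d\xi .$$

The inequality comes from maximizing over $y>0$. Every step is an equality if $\tilde\rho=\rho$. Q.E.D.

*Proof of Theorem 3.2.* The conditions (5) are sufficient by Theorem 3.4(b).

Let $\rho$ be a star. Its Fermi momenta are bounded, so $e_s'(k_s)\le\frac34\vartheta'$ for some $\vartheta'<1$. Then (16) gives

$$D[\tilde\rho]\le\vartheta'K\sum_s\int\tilde\rho_s^{4/3}\,dx$$

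for all regular $\tilde\rho$. Every density admitted in the definition of $\kappa$ is a limit of regular ones in $L^{4/3}\cap L^{6/5}$: convolve with a narrow Gaussian, and put the missing particles into a wide one. Since $D$ is continuous on $L^{6/5}$, we get $\kappa(N)\le\vartheta'<1$. With Lemma 4.6, this shows that (5) is necessary.

Proposition 4.7 also gives

$$E[\tilde\rho]-E[\rho]\ge\sum_s\int\big[e_s(\tilde k_s)-e_s(k_s)-e_s'(k_s)(\tilde k_s-k_s)\big]\,d\xi\ge0 .$$

If $\tilde\rho$ is a second star centered at the origin, we may interchange the two, so their energies agree. By strict convexity $\tilde k_s=k_s$. Then $d(\tilde r_s^3)/d\xi=d(r_s^3)/d\xi$, and the stars coincide. By Theorem 3.4(b) this unique star is the ground state. Q.E.D.

*Proof of Corollary 3.3.* As $N_-/N_+$ increases across the window in (5), the quotient $(\gamma N)_-/(\gamma N)_+$ decreases from $\infty$ to $0$. So it equals $(N_-/N_+)^{1/3}$ exactly once. A scaling then determines $N^c$.

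By monotonic dependence on $N$ and homogeneity, it suffices to prove $\kappa(N^c)=1$. Write $N=N^c$, $c_0=K/C_*$ and $\Sigma=\sum N_s^{4/3}$, so that $\langle N,N\rangle=c_0\Sigma$.

Choosing $\rho_s=N_s\varphi$, with $\varphi$ a radial near-optimizer for $C_*$ of unit mass, gives $\kappa\ge1$.

Conversely, $\gamma$ has exactly one positive eigenvalue, so $\langle M,M\rangle\le\langle M,N\rangle^2/\langle N,N\rangle$ for every $M$. For radial $\rho$ with $\int\rho_s\le N_s$, put $\varphi=c_0\sum N_s^{1/3}\rho_s$. Then $\int\varphi\le c_0\Sigma$, and $\varphi^{4/3}\le c_0^{4/3}\Sigma^{1/3}\sum\rho_s^{4/3}$ by Hölder's inequality. By (15),

$$D[\rho]\le\frac{C_*}{c_0\Sigma}\Big(\int\varphi\Big)^{2/3}\int\varphi^{4/3}\le K\sum_s\int\rho_s^{4/3}.$$

Hence $\kappa\le1$. Q.E.D.

*Remark.* Proposition 4.7 uses the coupling matrix only through its symmetry and the sign of its off-diagonal entries. It therefore gives uniqueness of regular spherical stars for any number of mutually attracting species. For a single species it reduces to a short proof of the uniqueness theorem in [14].
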